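# Optimal Dynamic Auctions with Allocation Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goods and privately informed buyers arrive at random times, and both are costly to hold. Che and Choi found the revenue-maximizing mechanism for regular value distributions, assuming that buyers never wait while goods are in stock. We solve the problem without either assumption. The optimal mechanism compares each buyer with two thresholds, one for removal and one for allocation, both indexed by his rank minus the inventory. It is strategyproof and optimal among all history-dependent Bayesian mechanisms. For regular distributions, we determine exactly when delay raises revenue. In thick markets with excess demand, delay recovers a fixed share of the revenue lost to frictions. Two-threshold rules remain optimal under general arrival processes.

## 1. Introduction

A platform with stock on hand can treat a buyer in three ways. It can serve him, turn him away, or ask him to wait and see whether supply or demand comes next. The third option is expensive, since a buyer and a good are then held at the same time. It is also the only option that can be reversed.

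Che and Choi (2026) combine the auction model of Myerson (1981) with the queueing model of Naor (1969). Their main result for storable goods (Theorems 1′ and 2′) excludes the third option through an assumption called *no allocation delay* (NAD). It also requires a regular value distribution with an absolutely continuous density. They point out that NAD could matter in principle, but report finding no parameters for which it does.

We solve the unrestricted problem, for every value distribution on $[0,1]$ and all rates and costs.

The solution is organized around a buyer's **position**, which is his rank in the queue minus the number of stored goods. Each position has a **removal threshold** and an **allocation threshold**. A buyer whose ironed virtual value lies between them waits, even if a good is available for him. A new good moves him toward allocation, and a stronger competitor moves him toward removal. The thresholds solve a finite system of explicit conditions, and charging winners their critical values makes truthful reporting dominant (Theorems 1 and 2).

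We then ask when delay pays, under Che and Choi's distributional assumptions. NAD is harmless exactly when their successive inventory thresholds, measured in virtual values, differ by at most $c/\mu$. Here $c$ is the waiting cost and $\mu$ the supply rate. In thick markets this becomes a condition on primitives: delay pays if and only if the ratio of demand at the monopoly price to supply exceeds
$$\frac{c+d}{2c+d},$$
where $d$ is the storage cost (Theorem 3). With excess demand, the gain from delay has the same order as the entire gap between their mechanism and the frictionless benchmark (Theorem 4). Finally, the form of the mechanism does not depend on Poisson arrivals (Theorem 5).

All of these results come from one observation. The seller's continuation value is additive across positions, although it is not a sum of a queue term and an inventory term.

Section 2 sets up the model. Sections 3 and 4 solve it. Sections 5 and 6 study the value of delay, and Section 7 treats general arrivals. Section 8 discusses related work, and Section 9 concludes. The proofs are in the appendices.

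## 2. Setup

**Primitives.** Identical goods and unit-demand buyers arrive by independent Poisson processes with rates $\mu$ and $\lambda$. Values are private, independent of arrivals, and drawn independently from a distribution $F$ on $[0,1]$. We normalize the top of its support to 1 and assume nothing else, so atoms and gaps are allowed.

A buyer's payoff is his value if he gets a good, less his payment, less $c>0$ per unit of time spent waiting. He may leave at any time and cannot return. Each stored good costs the seller $d>0$ per unit of time. The system starts empty.

**Mechanisms.** At any moment, the seller may *serve* a waiting buyer from stock, *remove* a buyer, or *discard* a good. Her decisions may be randomized and may depend on the whole history.

A buyer knows his value and his arrival time $t$. Let $x_t(v)$, $\tau_t(v)$ and $W_t(v)$ be his winning probability, expected net payment and expected wait when he reports $v$. A mechanism is *incentive compatible* if, for all $t,v,v'$,
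$$vx_t(v)-\tau_t(v)-cW_t(v)\ \ge\ \max\{0,\ vx_t(v')-\tau_t(v')-cW_t(v')\}.\tag{IC}$$
Every Bayes–Nash equilibrium with voluntary participation satisfies (IC).

**Objective.** Let $R_T$ be the expected net payments of the buyers who arrive by time $T$, less expected storage costs up to $T$. The seller maximizes $\limsup_{T\to\infty}R_T/T$.

## 3. Relaxed Program

### 3.1 Scores

For $w\in[0,1)$, let $p(w)$ maximize $(p-w)\Pr(v\ge p)$. Define the **score** of value $v$ by
$$\bar J(v):=\operatorname{Leb}\{w\in[0,1):p(w)\le v\}.$$
This is Myerson's ironed virtual value, truncated at zero. For regular $F$ it equals $\max\{J(v),0\}$, where $J(v)=v-(1-F(v))/f(v)$. Put
$$\rho(w):=\frac{\lambda}{\mu}\Pr(\bar J(v)>w).$$

**Lemma 1.** *The score is nondecreasing, and $\rho>0$ on $[0,1)$. Moreover:*

*(a) If $(x,\tau,W)$ satisfies (IC), then $\mathbb E\,\tau(v)\le\mathbb E[\bar J(v)x(v)-cW(v)]$.*

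*(b) If $S=\{\bar J>w\}$ with $0\le w<1$, or $S=\{\bar J\ge w\}$ with $0<w\le1$, then $(\inf S)\Pr(S)=\mathbb E[\bar J\,\mathbf 1_S]$.*

A **state** $s=(w_1\ge\dots\ge w_n;\ell)$ lists the scores of the waiting buyers and the inventory. Ties in rank favor the earlier arrival. The buyer of rank $i$ has position $j=i-\ell$.

The **relaxed program** ignores incentives and maximizes $\limsup_T S_T/T$, where
$$S_T:=\mathbb E\Big[\text{total score of buyers served by }T-\int_0^T(cn_t+d\ell_t)\,dt\Big].$$

### 3.2 Two-threshold rules

A **threshold system** is a pair of nondecreasing sequences $(r_j,m_j)_{j\in\mathbb Z}$ with $0\le r_j\le m_j\le1$, and $m_j=1$ for $j\ge1$. It is *finite* if $m_j=0$ for all sufficiently negative $j$ and $r_j=1$ for all large $j$. The associated **two-threshold rule** takes three steps after each arrival.

- **Removal.** Remove every buyer whose score is at most $r_j$, where $j$ is his position.
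- **Allocation.** Serve every remaining buyer with position $j\le0$ and score at least $m_j$.
- **Disposal.** Discard goods as long as $\ell\ge1$ and $m_{1-\ell}=0$.

Because the thresholds are monotone, removed buyers form a bottom segment of the queue and served buyers form a top segment. Neither step changes the position of anyone who stays. If a buyer stays and $\ell\ge1$, then $m_{1-\ell}>w_1>0$. So goods are discarded only when the queue is empty, and inventory is capped at $L:=\#\{j\le0:m_j>0\}$.

We call a state **settled** if the rule leaves it unchanged. The rule always produces a settled state.

### 3.3 Solution

For a finite system and $w\in[0,1)$, let $k(w):=\#\{j:r_j\le w<m_j\}$, and define
$$\Phi(w):=\frac{\mu}{1+\rho(w)+\dots+\rho(w)^{k(w)}},\qquad \Psi(w):=\rho(w)^{k(w)+1}\Phi(w).$$
These are the rates of wasted service and blocked arrivals in an M/M/1 queue with load $\rho(w)$ and capacity $k(w)$. Set
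$$\alpha_j:=\int_{r_{j-1}}^{r_j}\Phi,\qquad \beta_j:=\int_{m_j}^{m_{j+1}}\Psi,\qquad g:=\mu-\int_{r_0}^1\Phi.\tag{1}$$
The optimality conditions are
$$\alpha_j\le c,\ \text{ with equality if }r_j<m_j\qquad(j\in\mathbb Z),\tag{T1}$$
$$\beta_j\le d+\alpha_j,\ \text{ with equality if }m_j>0\qquad(j\le0).\tag{T2}$$
In the proof, $\alpha_j$ is the flow benefit of a buyer waiting at position $j$, and $\beta_j-\alpha_j$ is the flow benefit of the $(1-j)$-th stored good. The conditions say that whatever is held just covers its cost.

**Theorem 1.** *For all $F,\lambda,\mu,c,d$, there is a finite threshold system satisfying (T1) and (T2). For any such system, the two-threshold rule solves the relaxed program, whose value is $g^*=\mu-\int_{r_0}^1\Phi$.*

## 4. Optimal Policy

Fix a system from Theorem 1. The mechanism $\phi^*$ asks each arriving buyer for his value, telling him nothing beforehand, and applies the two-threshold rule to the reported scores. Payments follow Che and Choi's cutoff-price idea.

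- Waiting costs are reimbursed as they accrue.
- A winner pays the infimum of the reports with which he would have won, given the realized arrivals and the other reports. He is billed once this amount is determined.
- A buyer who quits is replaced by a proxy with the same report. Any good the proxy wins is discarded.

**Theorem 2.** *Under $\phi^*$, it is weakly dominant to report truthfully and stay until served or removed, and doing so gives a nonnegative payoff ex post. There is a constant $C$ such that, for every incentive-compatible mechanism $\phi$ and every $T$,*
$$R_T(\phi)\le g^*T+\frac{\mu}{2c},\qquad R_T(\phi^*)\ge g^*T-C.$$
*In particular, $\phi^*$ is optimal.*

If $d\ge\lambda$, then (T2) forces $L=0$. Theorem 2 therefore also extends Che and Choi's result for perishable goods to arbitrary $F$.

**Example.** Let $\mu=1$, $\lambda=3$, $c=0.1$ and $d=0.85$. Values are $1$ with probability $2/3$ and $11/15$ otherwise, so the scores are $1$ and $0.2$. Take $m_j=0$ for $j<0$ and
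$$r_0=0.1,\quad m_0=0.26,\quad r_1=0.315,\quad r_2=0.615,\quad r_3=1.$$
Then $\alpha_0=\alpha_1=\alpha_2=0.1$, $\alpha_3=0.055$, $\beta_0=0.95$ and $\beta_{-1}=0.605$. Thus (T1) and (T2) hold, and $g^*=0.745$. A low-value buyer who finds one good in stock and no queue is asked to wait. He is served if a second good comes before a high-value buyer does, and is removed otherwise.

## 5. When Delay Pays

In this section and the next, we adopt Che and Choi's assumptions: $F$ has a positive, absolutely continuous density, and $J$ is strictly increasing with $J(0)<0$.

Their mechanism posts a price $\hat v_{-\ell}$ at inventory $\ell$ and uses a cutoff $\hat v_j$ at rank $j$. Write $\gamma_\ell:=J(\hat v_{-\ell})$, with $\gamma_\ell=0$ beyond their inventory cap. Let $g^0$ be the long-run revenue of their mechanism, which is the optimum under NAD.

The *market of size $N$* has rates $(N\lambda,N\mu)$ and unchanged costs. The ratio $\rho(0)$ of demand at the monopoly price to supply does not depend on $N$.

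**Theorem 3.** *Let $\bar\rho:=(c+d)/(2c+d)$.*

*(a) $g^*=g^0$ if and only if $\gamma_\ell-\gamma_{\ell+1}\le c/\mu$ for every $\ell\ge1$.*

*(b) If $\rho(0)\le\bar\rho$, then $g^*=g^0$ in markets of every size.*

*(c) If $\rho(0)>\bar\rho$, then $g^*>g^0$ in every sufficiently large market.*

To see the logic of (a), consider a buyer whose score falls just short of $\gamma_\ell$. At rate $\mu$ another good arrives, and serving him then gains almost $\gamma_\ell-\gamma_{\ell+1}$. Keeping him costs only $c$, because the stock would have been held anyway.

## 6. Large Market Properties

Suppose $\rho(0)>1$, and let $p^*$ be the market-clearing price, so that $\lambda(1-F(p^*))=\mu$. Without frictions, the market of size $N$ earns $\bar g_N:=N\mu p^*$. Che and Choi show that $g^0_N/\bar g_N\to1$. We identify the order of the remaining gap and show that NAD accounts for a fixed share of it.

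**Theorem 4.** *Suppose $\rho(0)>1$ and $J$ has a positive derivative at $p^*$. There are constants $\delta,C>0$ such that, for all large $N$,*
$$\delta N^{1/3}\ \le\ g_N^*-g_N^0\ \le\ \bar g_N-g_N^0\ \le\ CN^{1/3}.$$

## 7. General Arrival Processes

Return to arbitrary $F$, and let the arrival times of buyers and goods have any joint law. Batches, correlation and nonstationarity are allowed. We require only that arrival times be exogenous and independent of values, and that the expected number of arrivals in a unit interval be uniformly bounded.

An **adaptive two-threshold mechanism** applies a two-threshold rule at deterministic review dates and uses the payments of Section 4. Its thresholds may depend on past arrival times, but not on any report.

**Theorem 5.** *(a) Suppose the seller can act only at finitely many given dates, and the market closes at the last one. Then some adaptive two-threshold mechanism is strategyproof and maximizes expected revenue among all incentive-compatible mechanisms.*

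*(b) With an infinite horizon and no restriction on when the seller acts, some adaptive two-threshold mechanism $\phi^*$ is strategyproof and satisfies $R_T(\phi)\le R_T(\phi^*)+O(T^{3/4})$, uniformly over incentive-compatible $\phi$. It therefore maximizes long-run revenue.*

Here the thresholds come from a backward recursion, which replaces the explicit formulas in (1).

## 8. Related Literature

The closest work is Che and Choi (2026), surveyed in Che (2026). The model, rank-dependent removal, the gambler's-ruin probabilities and the cutoff-price payments are theirs. At positive positions, the slopes of our potential function correspond to their Lagrange multipliers. What we add is the second family of thresholds, indexed jointly with the first by position, and a proof of optimality that covers states with both buyers and goods. Li and Chen (2026) study a related queueing problem without transfers. Lemma 1 is a version of the ironing argument of Myerson (1981), proved here to cover arbitrary $F$.

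Analyzing a queue through the exit decision of its lowest-priority customer goes back to Hassin (1985) and Xu and Shanthikumar (1993); see also Righter (2000). Values that are additive across ranks appear in Derman, Lieberman and Ross (1972). Board and Skrzypacz (2016) obtain cutoffs independent of other buyers' values, for a fixed stock sold to buyers who discount.

Holding stock while low-priority customers wait is familiar from inventory rationing (Ha, 1997; de Véricourt, Karaesmen and Dallery, 2002). In those models, classes differ in their backorder costs and every backorder is eventually filled. Here waiting costs are equal, and delay is useful because a waiting buyer can still be removed.

The order $N^{1/3}$ is known for the loss under dynamic pricing in queues (Kim and Randhawa, 2018). The new content of Theorem 4 is that the gain from delay has this order too.

## 9. Conclusion

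Allowing buyers and goods to wait together adds one threshold per inventory level and leaves the problem exactly solvable. We have kept goods identical, supply nonstrategic, and waiting costs common to all buyers. Our additive structure uses each of these features, and we do not address the problems that arise without them.

## Appendix A. Proof of Lemma 1

For $w<1$, the maximum $\Pi(w):=\max_p(p-w)\Pr(v\ge p)$ is positive, and it is attained by upper semicontinuity on $[w,1]$. Put $\Pi(1)=0$.

Adding the optimality inequalities at two costs shows that $\Pr(v\ge p(w))$ is nonincreasing in $w$. Of two prices with the same positive demand, the higher is strictly better. So $p(\cdot)$ is nondecreasing. The score is nondecreasing by definition, and the envelope theorem gives
$$\Pi(w)=\int_w^1\Pr(v\ge p(z))\,dz=\mathbb E(\bar J-w)^+.$$
In particular, $\rho(w)>0$.

Let $S$ be $[p,1]$ or $(p,1]$, and take $w=\bar J(p)$. Then $\bar J\ge w$ on $S$ and $\bar J\le w$ off $S$, so
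$$p\Pr(S)\le\Pi(w)+w\Pr(S)=\mathbb E[\bar J\,\mathbf 1_S].\tag{2}$$
For $S_w:=[p(w),1]$, the same computation at cost $w$ gives equality. Since $\{\bar J>w\}=\bigcup_{z>w}S_z$ and $\{\bar J\ge w\}=\bigcap_{z<w}S_z$, monotone limits prove (b).

Under (IC), $x$ is nondecreasing and $\tau(v)+cW(v)\le vx(v)-\int_0^vx$. The right side equals $\int_0^1p_z\mathbf 1\{x(v)>z\}\,dz$, where $p_z:=\inf\{v:x(v)>z\}$ and empty sets contribute zero. Applying (2) for each $z$ proves (a). ∎

## Appendix B. Proof of Theorem 1

### B.1 Existence of thresholds

Choose an integer $M\ge\max\{\lambda/d,\mu/c\}$. Let $\mathcal K$ be the set of threshold systems with $m_j=0$ for $j\le-M$ and $r_j=1$ for $j\ge M$. It is a nonempty, compact, convex subset of a finite-dimensional space.

Given $(r,m)\in\mathcal K$, put $I(x):=\int_0^x\Phi$ and $H(x):=\int_x^1\Psi$. Since $0<\Phi\le\mu$ and $0<\Psi\le\lambda$, both are continuous and strictly monotone. Define $m'_j=1$ for $j\ge1$, and
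$$H(m_j')=\min\Big\{H(0),\ \sum_{i=j}^0(d+\alpha_i)\Big\}\qquad(j\le0).$$
Define $r'_j=0$ for $j\le-M$, and recursively
$$I(r'_j)=\min\{I(m'_j),\ I(r'_{j-1})+c\}\qquad(j>-M).$$
Both sequences are nondecreasing and $r'\le m'$. By the choice of $M$, $(r',m')\in\mathcal K$.

This map is continuous. If systems in $\mathcal K$ converge, then $k$ converges almost everywhere, so $I$ and $H$ converge uniformly to strictly monotone limits. Brouwer's theorem therefore gives a fixed point.

At the fixed point, (T1) is immediate. Also $\sum_{i=j}^0\beta_i\le\sum_{i=j}^0(d+\alpha_i)$, with equality if $m_j>0$. This is (T2) for $j=0$. For $j<0$ with $m_{j+1}>0$, subtract the equality at $j+1$ to get (T2). If $m_{j+1}=0$, then $m_j=\beta_j=0$ and (T2) is trivial.

### B.2 Two inequalities

For an array $Z=(Z_j)_{j\in\mathbb Z}$ of bounded measurable functions on $[0,1)$, define
$$\langle Z,s\rangle:=\sum_{i=1}^n\int_0^{w_i}Z_{i-\ell}-\sum_{j=1-\ell}^0\int_0^1Z_j.$$
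Let $D(w):=\#\{i:w_i>w\}-\ell$ be net demand at level $w$. Then
$$\langle Z,s\rangle=\int_0^1\sum_{j=1}^{D(w)}Z_j(w)\,dw,\tag{3}$$
where $\sum_{j=1}^D$ means $-\sum_{j=D+1}^0$ when $D<0$.

In the next two lemmas, fix any threshold system, finite or not.

**Lemma 2.** *Suppose $0\le X_j\le1$, with $X_j=0$ on $[0,r_j)$ and $X_j=1$ on $[m_j,1)$. Let $h_X(s):=\ell+\langle X,s\rangle$. Define the loss of an action as the resulting decrease in $h_X$, less the score of any buyer it serves. Then $0\le h_X\le n+\ell$, and every loss is nonnegative. From any state, the two-threshold rule has zero loss.*

*Proof.* The bounds on $h_X$ follow from the definition. Removing a buyer with score $u$ lowers $D$ by one on $[0,u)$. Serving him lowers $\ell$ by one and raises $D$ by one on $[u,1)$. By (3), the respective losses are
$$\int_0^uX_{D(w)}(w)\,dw\qquad\text{and}\qquad\int_u^1\big(1-X_{D(w)+1}(w)\big)\,dw.\tag{4}$$
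Discarding a good has the second loss with $u=0$. All are nonnegative.

Carry out the rule's removals from the bottom. For the lowest buyer, $D=n-\ell$ on $[0,u)$ and $u\le r_{n-\ell}$, so the loss is zero. Carry out allocations from the top. For the highest buyer, $D=-\ell$ on $[u,1)$ and $u\ge m_{1-\ell}$, so the loss is zero. Disposal occurs only when $n=0$ and $m_{1-\ell}=0$, so it also has zero loss. ∎

**Lemma 3.** *Suppose $Z_j$ is nonnegative on $[0,r_j)$, zero on $[r_j,m_j)$, and nonpositive on $[m_j,1)$. Suppose the numbers $\alpha_j=\int_0^{r_j}Z_j$ and $\beta_j=-\int_{m_j}^1Z_j$ satisfy (T1) and (T2). Then $\langle Z,s\rangle\le cn+d\ell$, with equality in settled states.*

*Proof.* A buyer at position $j$ contributes $\int_0^{w_i}Z_j\le\alpha_j\le c$. Each $j\in\{1-\ell,\dots,0\}$ contributes $\beta_j-\alpha_j\le d$. In a settled state, every buyer has $r_j<w_i\le m_j$, and $m_j>0$ for all $j\ge1-\ell$. All these inequalities are then equalities. ∎

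### B.3 Choice of potential

Take any finite system. For $w\in[0,1)$, let
$$A(w):=\max\{j:m_j\le w\}\le0,\qquad B(w):=\min\{j:r_j>w\},$$
so that $k=B-A-1$. Define $X_j(w)=1$ for $j\le A$, $X_j(w)=0$ for $j\ge B$, and
$$X_j(w)=\frac{1+\rho+\dots+\rho^{B-j-1}}{1+\rho+\dots+\rho^{k}}\qquad(A<j<B).\tag{5}$$
This array satisfies the hypothesis of Lemma 2. Put
$$G_j:=\mu(1-X_j)+\mu\rho X_{j+1},\qquad Z_j:=G_j-G_{j-1}.$$
The quantity $\mu(X_{j-1}-X_j)$ equals $\rho^{B-j}\Phi$ for $A<j\le B$, and is zero otherwise. Hence
$$Z_j=\Phi\,\mathbf 1\{B=j\}-\Psi\,\mathbf 1\{A=j\}=\Phi\,\mathbf 1_{[r_{j-1},r_j)}-\Psi\,\mathbf 1_{[m_j,m_{j+1})}.$$
So $Z$ has the sign pattern in Lemma 3, with $\alpha_j,\beta_j$ as in (1).

For $w<r_0$ we have $G_0=\mu$. For $w\ge r_0$ we have $A\le0<B$, so $G_0=G_{B-1}=\mu-\Phi$. Thus $\int_0^1G_0=g$.

Buyer arrivals raise $D(w)$ by one at rate $\mu\rho(w)$. Goods lower it by one, and raise $\ell$ by one, at rate $\mu$. By (3), arrivals in state $s$ increase $h_X$ at expected rate
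$$\int_0^1G_{D(w)}(w)\,dw=g+\langle Z,s\rangle.$$
Each arrival changes $h_X$ by at most one, and there are no more actions than arrivals. Summing the changes in $h_X$ and compensating the Poisson jumps gives, for **every** policy,
$$S_T=gT-\mathbb E\,h_X(s_T)-\mathbb E[\text{losses by }T]-\mathbb E\int_0^T\big(cn_t+d\ell_t-\langle Z,s_t\rangle\big)\,dt.\tag{6}$$

Now suppose (T1) and (T2) hold. By Lemmas 2 and 3, the three subtracted terms are nonnegative, so $S_T\le gT$. Under the two-threshold rule, the last two vanish. The first is bounded, because settled states have bounded size. Hence $S_T=gT-O(1)$ under the rule. ∎

## Appendix C. Proof of Theorem 2

**Upper bound.** Integrating Lemma 1(a) over arrival times in $[0,T]$ gives
$$R_T\le S_T+\mathbb E\sum_{i\text{ waiting at }T}\big(w_i\mathbf 1\{i\text{ wins}\}-c\cdot(\text{remaining wait of }i)\big).\tag{7}$$
Consider the buyers in this sum who receive goods already in stock at $T$. They could all be served at $T$, so their total score is at most $h_X(s_T)$ by Lemma 2. A buyer who receives a good arriving at $T+t$ contributes at most $(1-ct)^+$. These contributions have expected total at most $\mu/(2c)$. By (6), $R_T\le g^*T+\mu/(2c)$.

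**Incentives.** Fix all arrivals and the reports of all but one buyer, and let $w$ be his reported score. The rule's actions never change the position of a buyer who stays. So until he leaves, his position is
$$\begin{aligned}j_t(w)=1&+\#\{\text{buyers present on his arrival with score}\ge w\}-(\text{inventory on his arrival})\\&+\#\{\text{later buyers by }t\text{ with score}>w\}-\#\{\text{later goods by }t\}.\end{aligned}$$
This expression is nonincreasing in $w$, and the thresholds are nondecreasing in position. If score $w$ wins at time $t$, a higher score therefore cannot be removed by $t$, and wins no later than $t$.

The winning reports thus form an upper set. Its infimum $p$, taken to be $+\infty$ if the set is empty, does not depend on his own report. Nor can he influence the other reports, since nothing is disclosed before reporting. Every strategy gives him either $0$ or $v-p$, and truthful reporting followed by staying gives $(v-p)^+$. This proves dominance and ex post individual rationality.

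**Revenue.** Score zero never wins, so the winning set is empty or has a form covered by Lemma 1(b). Conditional on everything but his own value, a buyer's expected gross payment therefore equals $\mathbb E[\bar J\,\mathbf 1\{\text{win}\}]$. So (7) is an equality for $\phi^*$.

Only finitely many positions permit waiting. A long enough run of consecutive goods therefore resolves every buyer's outcome, under every possible report. Waiting times and billing delays thus have uniformly bounded means. The sum in (7) has bounded expectation, and $R_T(\phi^*)\ge g^*T-C$ follows. ∎

## Appendix D. Proof of Theorem 3

Che and Choi's policy is, up to null events, the two-threshold rule with
$$r_{1-\ell}=m_{1-\ell}=\gamma_\ell\quad(\ell\ge1),\qquad r_j=J(\hat v_j)\quad(j\ge1).$$
After the substitution $w=J(v)$, the conditions defining their thresholds (their Appendix A.1) are (T1) for $j\ge1$, together with (T2). Their policy never holds a buyer at a position $j\le0$. So (6) shows that its revenue $g^0$ is the number $g$ in (1).

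Throughout this appendix, the notation refers to their system. We have $k=0$ below $\gamma_1$, and $k=j-1$ on $[r_{j-1},r_j)$ for $j\ge1$. Therefore
$$\alpha_j=\mu(m_j-m_{j-1}),\qquad\beta_{j-1}=\mu\int_{m_{j-1}}^{m_j}\rho\qquad(j\le0),\tag{8}$$
$$\beta_0=\sum_{j\ge1}\int_{r_{j-1}}^{r_j}\rho^j\Phi\ \le\ c\sum_{j\ge1}\rho(r_{j-1})^j.\tag{9}$$

**(a)** By (8), the stated condition is the missing part of (T1). If it holds, Theorem 1 gives $g^*=g^0$.

Suppose it fails at $\ell$. Then $\gamma_\ell>0$, and (T2) gives $\beta_0>0$, so $\gamma_1<1$. For $u\in(\gamma_{\ell+1}+c/\mu,\gamma_\ell)$, the state $s=(u;\ell)$ satisfies
$$\langle Z,s\rangle-c-d\ell=\mu(u-\gamma_{\ell+1})-c>0.$$
Modify their policy as follows. When such a buyer finds $\ell$ goods and no queue, do nothing until the next arrival, and then resume the rule. All losses remain zero by Lemma 2, and the state remains bounded.

The modification is triggered at a positive rate. Indeed, a bounded run of goods, followed by $L-\ell$ buyers with scores above $\gamma_1$, always leads to $\ell$ goods and no queue. By (6), the modified policy has long-run surplus above $g^0$. Hence $g^*>g^0$.

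**(b)** By (9), $\beta_0\le c\bar\rho/(1-\bar\rho)=c+d$. If $m_0>0$, then (T2) gives $\alpha_0\le c$, and otherwise $\alpha_0=0$. For $j\le0$, either $m_{j-1}=0$ and $\alpha_{j-1}=0$, or
$$\alpha_{j-1}=\beta_{j-1}-d\le\rho(0)\alpha_j-d\le\alpha_j.$$
So the condition in (a) holds. The argument applies at every market size.

**(c)** Rescale time so that goods arrive at rate 1. Then $\rho(\cdot)$ is fixed and continuous, while $c,d\to0$ with a fixed ratio. Suppose the condition in (a) holds along a sequence $N\to\infty$, and pass to a subsequence with $\gamma_1\to x$. By (T2), $\beta_0\le c+d$.

We claim that $\rho(x)\le\bar\rho$. This is clear if $x=1$. If $x<1$, then $r_j\to x$ for each fixed $j\ge1$, because $\alpha_j\le c\to0$ and $\Phi$ is bounded below when $k$ is bounded. Hence $\alpha_j=c$ eventually. The equality in (9) and Fatou's lemma give $\sum_{j\ge1}\rho(x)^j\le(c+d)/c$, which is the claim.

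Since $\rho(0)>\bar\rho$, we have $x>0$. Choose $x'\in(0,x)$ with $\rho(x')\le1$. For each $j\le0$ with $m_{j-1}\ge x'$, (T2) and (8) give $d+\alpha_{j-1}\le\alpha_j$. As $0\le\alpha_j\le c$, there are at most $c/d$ such indices. But $m_0\to x>x'$ and $m_j-m_{j-1}\le c\to0$, so their number tends to infinity. This is a contradiction. ∎

## Appendix E. Proof of Theorem 4

Rescale time so that goods arrive at rate 1, and put $\varepsilon=N^{-1/3}$. Then $c,d\asymp\varepsilon^3$, and revenues are divided by $N\mu$. We write $\lesssim$, $\gtrsim$ and $\asymp$ for bounds up to positive constants independent of $N$, valid for large $N$.

Let $w^*:=J(p^*)\in(0,1)$. The function $\rho$ is continuous and strictly decreasing, with $\rho(w^*)=1$ and $\rho'(w^*)<0$. Hence $|\rho(w)-1|\asymp|w-w^*|$ on $[0,1]$. By Lemma 1(b), $\bar g=w^*+\int_{w^*}^1\rho$.

Call a buyer *misallocated* if he is served with score $u<w^*$ or removed with score $u>w^*$. Under a finite two-threshold rule, goods are sold or discarded at total rate 1. Writing each served score as $w^*+(u-w^*)$ and dropping holding costs gives
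$$\bar g-\text{revenue}\ \ge\ w^*\cdot(\text{discard rate})+\big(\text{total }|u-w^*|\text{ of misallocated buyers per unit time}\big).\tag{10}$$
In particular, $g^0\le g^*\le\bar g$. It remains to show that $\bar g-g^0\lesssim\varepsilon^2\lesssim g^*-g^0$.

**Step 1: $\bar g-g^0\lesssim\varepsilon^2$.** In Steps 1 and 2, we use Che and Choi's system. Since $\Psi-\Phi=\rho-1$, (1) gives
$$0\le\bar g-g^0=\beta_0-\int_{\gamma_1}^{w^*}(\rho-1).$$
The integral is nonnegative and of order $(\gamma_1-w^*)^2$. So $(\gamma_1-w^*)^2\lesssim\beta_0$ and $\bar g-g^0\le\beta_0$.

If $\gamma_1<w^*$, then (8) and (T2) give $\rho(\gamma_1)\alpha_j\le d+\alpha_{j-1}$ for $j\le0$. By induction, $\beta_0\le d+\alpha_0\le d+d/(\rho(\gamma_1)-1)$. If $\gamma_1>w^*$, then (9) gives $\beta_0\le c/(1-\rho(\gamma_1))$. In both cases $\beta_0\lesssim\varepsilon^3/|\gamma_1-w^*|$. It follows that $|\gamma_1-w^*|\lesssim\varepsilon$.

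When $w\le w^*+\varepsilon$ and $k(w)\ge1/\varepsilon$, we have $\Phi(w)\lesssim\varepsilon$. So $r_{j+1}-r_j\gtrsim\varepsilon^2$ whenever $j\ge1/\varepsilon$ and $r_{j+1}\le w^*+\varepsilon$. Thus $r_j$ passes $w^*+\varepsilon$ within $O(1/\varepsilon)$ steps. Since also $\rho(r_j)\le1+O(\varepsilon)$ for all $j\ge0$, there is a constant $\kappa>0$ with
$$\rho(r_{j-1})^j\lesssim e^{-\kappa\varepsilon j},\qquad\prod_{i=1}^j\rho(r_i)\lesssim e^{-\kappa\varepsilon j}\qquad(j\ge1).\tag{11}$$
Now (9) gives $\beta_0\lesssim c/\varepsilon\asymp\varepsilon^2$.

**Step 2: their mechanism often posts a price near $p^*$.** Their process regenerates at the empty state, with finite mean cycle length. Let $q_0$ be the stationary probability of that state and $q_\ell$ that of inventory $\ell\ge1$. Put $Q:=\sum_{\ell\ge1}q_\ell$. By (10) and Step 1,
$$q_L+\sum_{\ell=1}^Lq_\ell(\gamma_\ell-w^*)^2\lesssim\varepsilon^2.\tag{12}$$
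Inventory balance gives $\rho(\gamma_\ell)q_\ell=q_{\ell-1}$, so $q_0-q_L=\sum_{\ell=1}^Lq_\ell(\rho(\gamma_\ell)-1)$. By Cauchy–Schwarz and (12), $q_0\lesssim\varepsilon^2+\varepsilon\sqrt Q$.

The queue grows from $j-1$ to $j$ buyers at rate at most $\rho(r_j)$, and falls from $j$ at rate 1. So it has length $j$ with probability at most $q_0\prod_{i=1}^j\rho(r_i)$. By (11),
$$1-Q\lesssim q_0/\varepsilon\lesssim\varepsilon+\sqrt Q.$$
Hence $Q\gtrsim1$. Write $U_M:=[w^*-M\varepsilon,w^*+M\varepsilon]$. By (12) and Markov's inequality, there is a fixed $M$ such that
$$\sum_{\ell\ge1:\ \gamma_\ell\in U_M}q_\ell\gtrsim1.\tag{13}$$

**Step 3: the optimal system has $k\asymp1/\varepsilon$ on $U_{M+1}$.** From here on, all threshold notation except $\gamma_\ell$ refers to a system from Theorem 1.

First, if $r_j=m_j=x<1$, then $k(x)=0$. Otherwise some $i>j$ would have $r_{i-1}=r_i=x<m_i$, so that $\alpha_i=0$, contradicting (T1). In particular, $k(0)=0$.

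Let $\eta:=c/(c+d)$ and $I(x):=\int_0^x\Phi$. We claim that for $0\le u<w<1$,
$$c\,[k(w)-k(u)]\ \ge\ \int_u^w(\Phi-\eta\Psi)-2c.\tag{14}$$
We also claim that the reverse inequality holds, with $+2c$ in place of $-2c$, if $k\ge1$ at every $m_j\in(u,w]$. Both claims follow from three facts.

- By (T1), $ck(w)=I(r_{B(w)-1})-I(r_{A(w)})$, and $I(w)-c\le I(r_{B(w)-1})\le I(w)$.
- The difference $I(r_{A(w)})-I(r_{A(u)})$ is the sum of $\alpha_j$ over $m_j\in(u,w]$. For these $j$, (T1) and (T2) give $\alpha_j\le\eta\beta_j$, with equality if $r_j<m_j$.
- The corresponding sum of the $\beta_j$ is within $c+d$ of $\int_u^w\Psi$, because every $\beta_j\le c+d$.

The integrand in (14) equals $\Phi(1-\eta\rho^{k+1})$. Fix $w\in U_{M+1}$.

For the lower bound, choose a small constant $\theta>0$. At points of $U_{M+2}$ where $k\le\theta/\varepsilon$, the integrand is $\gtrsim\varepsilon$. If $k\le\theta/\varepsilon$ throughout $[w-\varepsilon,w]$, then (14) gives $k(w)\gtrsim1/\varepsilon$. Otherwise, let $u$ run through the points of this interval where $k>\theta/\varepsilon$, approaching their supremum. This gives $k(w)\ge\theta/\varepsilon-2$.

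For the upper bound, choose a large constant $\Theta$. Where $k\ge\Theta/\varepsilon$, the integrand is nonpositive below $w^*-\varepsilon$, and is $\lesssim\varepsilon$ on $U_{M+1}$. Let $u$ run through the points of $[0,w]$ where $k<\Theta/\varepsilon$, approaching their supremum. The reverse of (14) gives $k(w)\le\Theta/\varepsilon+2+O(\varepsilon^2/c)\lesssim1/\varepsilon$.

**Step 4: $g^*-g^0\gtrsim\varepsilon^2$.** By Step 3, on $U_{M+1}$ we have $\rho^i\asymp1$ for $0\le i\le k+1$, and $\Phi,\Psi\asymp\varepsilon$. Each $r_j$ in this window has $\alpha_j=c$, and each $m_j$ in it has $\beta_j\ge d$. So consecutive thresholds of either family in the window are $\gtrsim\varepsilon^2$ apart.

Hence there is a constant $\sigma\in(0,1)$ with the following property. For every $\gamma\in U_M$, the functions $A$ and $B$ stay within $(B(\gamma)-A(\gamma))/8$ of their values at $\gamma$ throughout $[\gamma-\sigma\varepsilon,\gamma+\sigma\varepsilon]$. By (5), $X_j\gtrsim1$ on this interval if $j\le(A(\gamma)+B(\gamma))/2$, and $1-X_j\gtrsim1$ on it otherwise.

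Apply (6), with the optimal potential, to Che and Choi's policy. Consider an inventory level $\ell$ with $\gamma_\ell\in U_M$, and take $\gamma=\gamma_\ell$ and $j=1-\ell$.

- In the first case, their policy removes arrivals with scores in $[\gamma-\sigma\varepsilon/2,\gamma)$.
- In the second case, it serves arrivals with scores in $(\gamma,\gamma+\sigma\varepsilon/2]$.

By (4), each such action has loss $\gtrsim\varepsilon$. Since $\rho'(w^*)<0$, these buyers arrive at rate $\gtrsim\varepsilon$. By (13), losses accrue at long-run rate $\gtrsim\varepsilon^2$. The other subtracted terms in (6) are nonnegative, so $g^*-g^0\gtrsim\varepsilon^2$. ∎

## Appendix F. Proof of Theorem 5

**(a)** We show by backward induction that the optimal continuation surplus at each review date is $h_X(s)$ plus a term independent of $s$, and that a two-threshold rule attains it. The array $X$ will satisfy the hypothesis of Lemma 2 and be nonincreasing in $j$. Both $X$ and the thresholds will depend only on past arrival times.

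At the last date, take $r_j=m_j=\mathbf 1\{j\ge1\}$ and $X_j=\mathbf 1\{j\le0\}$. The rule empties the system, so Lemma 2 gives the claim.

Suppose the claim holds at the next date, a time $\Delta$ later, with array $X'$. Let $\xi(w)$ be the number of intervening buyers with scores above $w$, less the number of intervening goods. Using a regular conditional distribution, define
$$Y_j(w):=\mathbb E\big[X'_{j+\xi(w)}(w)\mid\text{arrival times so far}\big].$$
Then $Y_j\in[0,1]$ is nonincreasing in $j$. Past values carry no information about future arrivals. By (3), the expected continuation surplus from a state $s$ reached after today's actions is therefore
$$\ell+\langle Y,s\rangle-\Delta(cn+d\ell)\tag{15}$$
plus a term independent of $s$.

For $j\ge1$, put $m_j=1$. For $j\le0$, let $m_j$ be the least $x\in[0,1]$ such that
$$\int_x^1(1-Y_j)\le d\Delta+\min\Big\{c\Delta,\int_0^xY_j\Big\}.$$
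Let $r_j$ be the largest $x\le m_j$ with $\int_0^xY_j\le c\Delta$. Both sequences are nondecreasing, because $Y_j$ is nonincreasing in $j$.

Let $X_j$ equal $0$ on $[0,r_j)$, $Y_j$ on $[r_j,m_j)$, and $1$ on $[m_j,1)$. This array is nonincreasing in $j$. The array $Z=Y-X$ has the sign pattern of Lemma 3, with
$$\alpha_j=\min\Big\{c\Delta,\int_0^{m_j}Y_j\Big\},\qquad\beta_j=\int_{m_j}^1(1-Y_j).$$
By continuity of the integrals in $x$, these satisfy (T1) and (T2) with costs $c\Delta$ and $d\Delta$. So (15) is at most $h_X(s)$, with equality in settled states. Lemma 2 completes the induction.

By Lemma 1(a), optimal surplus bounds the revenue of every incentive-compatible mechanism. The thresholds are monotone and independent of reports, so the incentive and payment arguments of Appendix C apply. The mechanism is therefore strategyproof and attains the bound.

**(b)** Divide time into blocks of lengths $1,2,3,\dots$, with block $b$ ending at $T_b$. In block $b$, space the review dates $1/b$ apart and run the mechanism of (a), conditioning on all earlier arrival times. Call the resulting mechanism $\phi^*$, and let $V_b$ be its expected revenue from block $b$.

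Clearing the system at every review costs $O(1)$ per block, so $V_b\ge-O(1)$. Expected holding costs in block $b$ are therefore $O(b)$. If $\bar b=O(\sqrt T)$ blocks end by time $T$, then
$$R_T(\phi^*)\ge\sum_{b\le\bar b}V_b-O(\sqrt T)\ge-O(\sqrt T).$$

Take any incentive-compatible $\phi$. By the last bound, we may assume $R_T(\phi)\ge0$. Let $e(t):=\mathbb E(n_t+\ell_t)$ under $\phi$. Inequality (7) uses only Lemma 1(a), so it still holds, and it gives $\int_0^Te=O(T)$.

Put $q=T^{1/4}$. The state grows only through arrivals, so for $b\ge q$,
$$e(T_b)\le q^{-1}\int_{T_b-q}^{T_b}e+O(q).$$
These integration intervals are disjoint. For $b<q$, we have $e(T_b)=O(q^2)$. Hence
$$\sum_{b\le\bar b}e(T_b)=O\big(T/q+q\sqrt T+q^3\big)=O(T^{3/4}).$$

Now simulate $\phi$ with two changes. First, clear the system at each block end. If $\phi$ later matches a cleared buyer or good, release its partner at that time. This loses at most $\sum_{b\le\bar b}e(T_b)$ in expected score. Second, postpone every action to the next review date. This costs $O(1)$ per block.

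The resulting policy is feasible for the surplus problem of (a) in each block. Thus $S_{T_{\bar b}}(\phi)\le\sum_{b\le\bar b}V_b+O(T^{3/4})$. Finally, (7) gives
$$R_T(\phi)\le S_{T_{\bar b}}(\phi)+e(T_{\bar b})+O(\sqrt T)\le R_T(\phi^*)+O(T^{3/4}).\qquad∎$$
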